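\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Cr}{C_{\mathrm r}}
\newcommand{\Cmax}{\mathcal C_{\max}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\Ecl}{E_{\mathrm{sq}}^{\mathrm{cl}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}

\title{Optimal Coherence Scaling in Teleportation and Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much quantum coherence communication requires, optimizing
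over all protocols built from shared states, local unitaries,
computational-basis measurements, and classical feed-forward. Alvarez and de
Oliveira showed that the textbook circuit for teleporting $n$ qubits peaks at
$2n$ bits of relative entropy of coherence above that of the message. We prove
that the smallest overhead possible with $L$ measurement layers is exactly
$2n/L$, or $\max\{n,2n/L\}$ if all entanglement is distributed in advance. The
cost that no protocol can lower is the coherence destroyed by measurement,
which is at least $2n$ bits. We then find this cost for every quantum channel
and every memoryless source. Its optimal rate is twice the squashed
entanglement between the channel output and a reference purifying the input,
and its tradeoff with the number of measurement outcomes has a single-letter
form. Attaining the optimum can require mixed resource states, which can
outperform all pure ones by an unbounded factor. We also obtain the exact
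coherence cost of teleportation through an arbitrary network.
\end{abstract}

\maketitle

\section{Introduction}

Teleportation transfers an unknown qubit using one Bell pair and two classical
bits \cite{Bennett1993}, and neither amount can be reduced
\cite{Bennett1993,ChauLo}. Optimal costs are also known for noisy channels.
The quantum reverse Shannon theorem gives the communication needed to simulate
a channel \cite{QRST,BCR}, and the entanglement needed is given by a
regularized entanglement of formation \cite{BBCW}.

A circuit that carries out such a protocol also builds superpositions and then
destroys them by measurement. The resource theory of coherence
\cite{Baumgratz,WinterYang} quantifies this activity. Earlier studies of
distributed coherence asked which tasks are possible with local incoherent
operations, and found a tradeoff between entanglement and coherence in state
merging \cite{StreltsovDistributed,StreltsovMerging}. In that framework a Bell
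measurement is free, so teleportation needs no local coherence and the
coherence lost in the measurement goes uncounted.

Recently, Alvarez and de Oliveira \cite{AO} followed the coherence of the whole
circuit from stage to stage. For the parallel teleportation of an $n$-qubit
state $\psi$ they obtained the peak value
\begin{equation}
\Cmax = 2n+\Cr(\psi),
\label{eq:AO}
\end{equation}
where $\Cr$ is the relative entropy of coherence, and they described the offset
$2n$ as unavoidable. Their derivation concerns one circuit, however. Their
statements about general protocols are upper bounds, and noise is treated
qualitatively. This leaves open which coherence costs belong to the
communication task and which belong to a particular implementation.

Here we answer this question by optimizing over all protocols, including
interactive ones that use arbitrary mixed resource states. We obtain four
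results. First, the optimal form of Eq.~\eqref{eq:AO} for protocols with $L$
measurement layers has offset $2n/L$, or $\max\{n,2n/L\}$ with pre-shared
resources (Theorem~\ref{thm:peak}). The peak of $2n$ is thus unavoidable only
for $L=1$, while the total coherence consumed by measurements is always at
least $2n$. Second, and this is our main result, the minimal rate of coherence
consumption for simulating any channel on any memoryless source is twice the
squashed entanglement (Theorem~\ref{thm:main}). Third, we find the optimal rate
when only pure resource states are allowed and show that it can be larger by an
unbounded factor. Fourth, we determine the cost of teleportation in any
network.

Squashed entanglement \cite{CW,Tucci} has known operational meanings through
state redistribution \cite{DY,Oppenheim}, conditional erasure \cite{BBMW}, and
the conditional one-time pad \cite{SWW}. In those tasks the conditioning system
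is supplied as side information, already correlated with the state of interest.
Our task has no side information about the message, and the conditioning system
arises from the mixedness of the resource. To our knowledge this
characterization is new. Our direct proof adapts the convex-split protocol of
Anshu, Devabathini, and Jain \cite{ADJ}. Our converse tracks a conditional
mutual information round by round, in the spirit of Refs.~\cite{CW,TGW}.

Section~\ref{sec:model} sets up the model and proves a lower bound valid for
every protocol. Section~\ref{sec:tp} treats teleportation, and
Sec.~\ref{sec:general} treats arbitrary channels. In Sec.~\ref{sec:compare} we
compare the result with other information-theoretic costs.
Section~\ref{sec:networks} covers networks, and Sec.~\ref{sec:conclusion}
concludes.

\section{Coherence as a Consumed Resource}
\label{sec:model}

All systems are finite dimensional, and logarithms are base two. The relative
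entropy of coherence is \cite{Baumgratz}
\begin{equation}
\Cr(\rho)=S(\Delta\rho)-S(\rho),
\end{equation}
where $\Delta$ dephases in the computational basis. It is nonnegative and
additive, and it does not increase under dephasing or partial trace. If a state
carries a classical label, its coherence is the average over that label.

We write $I(R{:}B|G)=S(R|G)-S(R|BG)$ for the conditional mutual information.
The squashed entanglement is \cite{CW}
\begin{equation}
\Esq(\omega_{RB})=\tfrac12\inf_{\omega_{RBG}} I(R{:}B|G),
\end{equation}
with the infimum over all extensions of $\omega_{RB}$. It does not increase
under local operations and classical communication (LOCC), and it equals $S(R)$
on pure states.

\subsection{Circuit model and cost functionals}

We use the model of Ref.~\cite{AO}, with locality and the classical record made
explicit. The nodes are Alice, Bob, and possibly others. Alice holds a message
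$M$ in state $\rho$. A public classical record $K$ initially contains a random
coin independent of the message. A protocol $\Pi$ is a finite sequence of steps
of three kinds.
\begin{enumerate}
\item \emph{Supply.} Some nodes receive fresh registers in an arbitrary joint
state, pure or mixed. This includes blank ancillas.
\item \emph{Gates.} Each node applies a unitary to its own registers.
\item \emph{Measurement layer.} The nodes dephase some of their registers in
the computational basis. These registers join the record and are never altered
again.
\end{enumerate}
The supplied states and the unitaries may depend on the record. The choice of
what to measure may do so too, by swapping with blank registers. Nothing is
discarded, and the output is a register $B$ held by Bob. Every finite-round
LOCC protocol assisted by shared states can be written in this form. We call a
protocol \emph{pre-shared} if its first step is its only supply step.

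Let $\rho_i$ be the state of all registers, including the record, after step
$i$. Reference~\cite{AO} introduced the peak coherence and the branching
budget,
\begin{equation}
\Cmax(\Pi;\rho)=\max_i\Cr(\rho_i),\qquad \cB(\Pi)=\sum_Z\log|Z|,
\end{equation}
where $Z$ runs over the measured registers. To these we add the
\emph{consumed coherence}
\begin{equation}
\cD(\Pi;\rho)=\sum_{i\,\in\,\text{layers}}
\big[\Cr(\rho_{i-1})-\Cr(\rho_i)\big].
\end{equation}
Gates change $\Cr$ reversibly, so $\cD$ counts the coherence that is
irreversibly lost.

\subsection{An entropy identity for measurement}

Let $R$ purify the message, and let $E$ collect purifications of the states
supplied so far. No node has access to $R$ or $E$. We treat a layer as a
succession of single-register measurements. The following is a form of the
known relation between decoherence and conditional entropy \cite{Coles}.

\begin{lemma}[Coherence consumed by a measurement]
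\label{lem:identity}
At every stage $S(\rho_i)=S(REK)$. Measuring a register $Z$ when the record is
$K$ lowers $\Cr$ by $S(Z|REK)$, which is also the increase in the entropy of
the circuit state.
\end{lemma}

\begin{proof}
Let $Q$ denote the unmeasured registers. Each kind of step preserves the form
$\sum_k p_k\proj{k}_K\otimes\proj{\Psi_k}_{QRE}$ of the global state. Hence
$S(QK)=S(REK)$. Dephasing $Z$ changes neither the diagonal of the circuit state
nor the marginal on $REK$. The drop in $\Cr$ therefore equals the rise in
entropy, which is $S(REKZ)-S(REK)$.
\end{proof}

\subsection{A lower bound for every protocol}

Write $\hat\omega_{RB}$ for the final state of the reference and the output.
For a set $V$ of nodes, let $\cD_V$ be the part of $\cD$ due to measurements
made in $V$.

\begin{lemma}[Cut bound]
\label{lem:cut}
Partition the nodes into sets $X$, $V$, $Y$, with Bob in $Y$ and Alice not in
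$Y$. Suppose that no supply step serves both $X$ and $Y$. Then
\begin{equation}
\cD_V\ \ge\ I(R{:}B|KE)\ \ge\ 2\Esq(\hat\omega_{RB}),
\label{eq:cut}
\end{equation}
where the middle term is evaluated on the final state.
\end{lemma}

\begin{proof}
Let $\sX$ consist of $R$ and the unmeasured registers of $X$, and let $\sY$
consist of the unmeasured registers of $Y$. Put $\Phi=I(\sX{:}\sY|KE)$.
Initially $\sY$ is trivial, so $\Phi=0$.

Gates leave $\Phi$ unchanged. Given the record, a supply step tensors in a
state on new registers $\sX'\sY'E'$ and on registers of $V$. This adds the
average of $I(\sX'{:}\sY'|E')$ to $\Phi$. That term vanishes because $\sX'$ or
$\sY'$ is trivial.

Suppose a register $Z$ in $Y$ is measured, and write $\sY=\sY_0Z$. After
dephasing, the chain rule and data processing give
\[
I(\sX{:}\sY_0|ZKE)\le I(\sX{:}\sY_0Z|KE)\le\Phi .
\]
The same argument applies to a measurement in $X$.

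Finally, suppose $Z$ is measured in $V$. The marginal on $\sX\sY KE$ is
unchanged, and the new value of $\Phi$ is
\begin{align*}
I(\sX{:}\sY|ZKE)&\le I(\sX Z{:}\sY|KE)\\
&=\Phi+I(Z{:}\sY|\sX KE)\\
&\le\Phi+S(Z|\sX KE)\\
&\le\Phi+S(Z|REK).
\end{align*}
The third line holds because $Z$ is classical, and the fourth is strong
subadditivity. By Lemma~\ref{lem:identity}, the final value of $\Phi$ is at
most $\cD_V$. It is also at least $I(R{:}B|KE)$, since $R$ is part of $\sX$ and
$B$ is part of $\sY$. The system $KE$ extends $\hat\omega_{RB}$, which gives
the last inequality in Eq.~\eqref{eq:cut}.
\end{proof}

Until Sec.~\ref{sec:networks} there are only two nodes, and we take $X$ empty,
$V=\{\text{Alice}\}$, and $Y=\{\text{Bob}\}$. The bound then reads
$\cD\ge2\Esq(\hat\omega)$, with no error term and no restriction on the
resource or the number of rounds.

\section{Quantum Teleportation: Optimal Stage-Resolved Coherence}
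\label{sec:tp}

We call a protocol \emph{exact} if it implements the identity channel on $n$
qubits. Let $\pi$ denote the maximally mixed input.

\subsection{Total coherence consumed}

\begin{proposition}[Two bits per qubit are always consumed]
\label{prop:2n}
For an exact protocol there are numbers $s_i$ such that
$S(\rho_i)=S(\rho)+s_i$ for every input $\rho$. Each layer consumes an amount
of coherence independent of the input, and $\cD\ge2n$.
\end{proposition}

\begin{proof}
On input $\pi$ the final state of $RB$ is pure and maximally entangled, so $R$
is uncorrelated with $EK$. The channel from $M$ to $EK$ thus has a product Choi
state, and its output does not depend on its input. Consequently $R$ and $EK$
end in a product state for every $\rho$, with a fixed marginal on $EK$.

The parts of $E$ and $K$ present at stage $i$ keep their joint marginal with
$R$ through all later steps. Lemma~\ref{lem:identity} therefore gives
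$S(\rho_i)=S(\rho)+s_i$, and a layer at step $i$ consumes $s_i-s_{i-1}$. On
input $\pi$, Lemma~\ref{lem:cut} gives $\cD\ge2n$.
\end{proof}

The final circuit state has marginal $\rho$ on $B$, so its coherence is at
least $\Cr(\rho)$. It follows that the supply and gate steps of any exact
protocol must together add at least $2n$ bits of coherence, for every input.

\subsection{The message-dependent term}

To bound the peak, we must exclude the possibility that a protocol makes room
by temporarily lowering the coherence of the message. A rotation can do this
for one known state, but nothing can do it on average. Let $\rho_i^\psi$ be the
stage state for the pure input $\psi$, and let $\mathbb E_\psi$ be the Haar
average.

\begin{lemma}[Message coherence cannot be hidden]
\label{lem:haar}
At every stage of an exact protocol,
\begin{equation}
\mathbb E_\psi\big[\Cr(\rho_i^\psi)-\Cr(\psi)\big]\ \ge\ 0 .
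\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{app:haar}.

\subsection{Scaling law for $L$ measurement layers}

Define the peak overhead of an exact protocol by
\begin{equation}
\cP(\Pi)=\max_\psi\big[\Cmax(\Pi;\psi)-\Cr(\psi)\big].
\end{equation}

\begin{theorem}[Optimal peak coherence]
\label{thm:peak}
Over exact protocols for $n$ qubits with at most $L$ measurement layers,
\begin{equation}
\min_\Pi\cP(\Pi)=\frac{2n}{L}.
\label{eq:peak}
\end{equation}
Over pre-shared protocols of this kind, the minimum is $\max\{n,2n/L\}$.
\end{theorem}

\begin{proof}
\emph{Lower bounds.} By Proposition~\ref{prop:2n}, some layer consumes at least
$2n/L$ on every input. If this layer is step $i$, then
$\Cr(\rho_{i-1}^\psi)\ge\Cr(\rho_i^\psi)+2n/L$. Averaging over $\psi$ and using
Lemma~\ref{lem:haar} gives $\cP\ge2n/L$.

Now let $\Pi$ be pre-shared, with resource $\sigma_k$ for coin value $k$. Each
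$k$ of positive probability yields an exact protocol, because the identity
channel is extremal. Alice and Bob can therefore turn $\sigma_k$ into $n$ Bell
pairs by LOCC. The relative entropy of entanglement $E_R$ is an LOCC monotone
\cite{VP}, and diagonal states are separable, so
$\Cr(\sigma_k)\ge E_R(\sigma_k)\ge n$. Additivity then gives
$\Cr(\rho_1^\psi)\ge\Cr(\psi)+n$.

\emph{Construction.} We use the standard splitting of teleportation into two
halves \cite{ZLC,Eisert}. Let $m$ be a message qubit.

In the \emph{copying half}, a Bell pair $ab$ is supplied. Alice applies a CNOT
from $m$ to $a$ and measures $a$, and Bob applies a bit flip to $b$ if the
outcome is $1$. This implements $\ket{x}_m\mapsto\ket{x}_m\ket{x}_b$.

In the \emph{erasing half}, Alice applies a Hadamard gate to $m$ and measures
it, and Bob applies a phase flip to $b$ if the outcome is $1$. This implements
$\ket{x}_m\ket{x}_b\mapsto\ket{x}_b$.

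Both outcomes are uniform and independent of the input. List the $n$ copying
halves and then the $n$ erasing halves. After any initial segment of the list,
the state is $\kappa\otimes W\rho W^\dagger$, where $\kappa$ is diagonal and
the isometry $W$ maps basis states to basis states. Its coherence is
$\Cr(\rho)$.

Any $t$ consecutive halves can be run with a single layer, by postponing their
measurements and corrections to the end of the block. Indeed, all gates are
Clifford gates. A Pauli correction moved past them remains a Pauli operator,
which at most flips later outcomes in a known way.

Within the block, a Bell pair adds one bit of coherence, and CNOT and Pauli
gates add none. A Hadamard gate adds at most one bit, since it preserves both
$S(\rho_i)$ and the computational-basis distribution of the other registers.
Measurement adds none. The coherence therefore stays at most $\Cr(\rho)+t$
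after every gate of the block.

Let the coin $s$ be uniform on $\{0,\dots,L-1\}$, and put
$u_\ell=\lfloor(2n\ell+s)/L\rfloor$, so that $u_0=0$ and $u_L=2n$. In layer
$\ell$, run the halves numbered $u_{\ell-1}+1,\dots,u_\ell$. For every integer
$r$ we have $\sum_{s=0}^{L-1}\lfloor(r+s)/L\rfloor=r$, so each block has mean
length $2n/L$. Coherence averages over the coin, and hence $\cP\le2n/L$.

For $L=1$ and $L=2$, all Bell pairs enter in the first block, so these
protocols are pre-shared. Their overheads are $2n$ and $n$, and the two-layer
protocol also serves for $L>2$.
\end{proof}

Theorem~\ref{thm:peak} shows that Eq.~\eqref{eq:AO} is optimal among all
single-layer protocols. It also shows how to do better. Measuring Alice's
halves of the Bell pairs \emph{before} applying her Hadamard gates halves the
overhead, at no cost in entanglement or communication. The coin is needed only
when $L$ does not divide $2n$, and without it the construction gives
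$\lceil2n/L\rceil$.

\section{Exact coherence accounting for arbitrary channels}
\label{sec:general}

Since the peak depends on scheduling, we now turn to the consumed coherence and
compute its optimal value for every channel.

\subsection{Task and rate region}

Fix a channel $\cN$ from $M$ to $B$ and a source state $\rho$ with purification
$\phi_{RM}$. Put $\omega_{RB}=(\mathrm{id}\otimes\cN)(\phi)$. Bold letters
denote $n$ copies of a register. A protocol run on $\rho^{\otimes n}$ has
\emph{error} $\frac12\|\hat\omega_{\bR\bB}-\omega^{\otimes n}\|_1$.

A pair $(b,c)$ is \emph{achievable} if for every $\epsilon>0$ there are an $n$
and a protocol with error at most $\epsilon$ such that
\[
\cB\le n(b+\epsilon),\qquad \cD\le n(c+\epsilon).
\]
Let $c(\cN,\rho)$ be the infimum of $c$ over achievable pairs.

\begin{theorem}[Coherence cost of a channel]
\label{thm:main}
The achievable region is the closure of the set of pairs satisfying
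\begin{equation}
b\ge I(R{:}BG),\qquad c\ge I(R{:}B|G)
\label{eq:region}
\end{equation}
for some extension $\omega_{RBG}$ of $\omega_{RB}$. In particular,
\begin{equation}
c(\cN,\rho)=2\Esq(\omega_{RB}).
\label{eq:main}
\end{equation}
Every achievable pair is attained by pre-shared protocols with one measurement
layer and one-way communication.
\end{theorem}

The proof uses three known facts. Distances are trace distances
$\frac12\|\cdot\|_1$, and $h$ is the binary entropy.

\emph{(F1) Uhlmann's theorem} \cite{Uhlmann}. Suppose two states are at
distance at most $\epsilon$. An isometry on the purifying system takes any
purification of the first to within $\sqrt{2\epsilon}$ of any given
purification of the second, provided the latter's purifying system is large
enough. Hence every extension of the first state is within $\sqrt{2\epsilon}$
of some extension of the second.

\emph{(F2) Continuity} \cite{AF,WinterCont}. If two states on $RW$ are at
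distance at most $\epsilon\le1$, their values of $S(R|W)$ differ by at most
\[
\zeta(\epsilon,|R|)=2\epsilon\log|R|
+(1+\epsilon)\,h\!\Big(\frac{\epsilon}{1+\epsilon}\Big).
\]

\emph{(F3) Convex splitting} \cite{ADJ,ChengGao}. Let $\tau_{RW}$ be a state,
$\delta>0$, $\Omega=\tau^{\otimes n}$, and
$J=\lceil2^{n(I(R:W)_\tau+\delta)}\rceil$. As $n\to\infty$, the distance
between
\begin{equation}
\frac1J\sum_{j=1}^J\Omega_{\bR\mathbf W_j}\otimes
\bigotimes_{l\ne j}\Omega_{\mathbf W_l}
\label{eq:split}
\end{equation}
and $\Omega_{\bR}\otimes\bigotimes_l\Omega_{\mathbf W_l}$ tends to zero.

\subsection{Converse}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Consider a protocol for $n$ uses with error at most $\epsilon<1/2$. Let $\sY$
denote Bob's unmeasured registers. The quantity $I(\bR{:}\sY KE)$ starts at
zero. Supply steps, gates, and Bob's measurements act as channels on $\sY KE$
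and cannot increase it. A measurement of $Z$ by Alice adds
$I(\bR{:}Z|\sY KE)\le\log|Z|$. Together with Lemma~\ref{lem:cut}, this gives
\[
\cB\ge I(\bR{:}\bB KE),\qquad \cD\ge I(\bR{:}\bB|KE).
\]

Set $G_j=KER_1\cdots R_{j-1}$. The registers $R_j$ are independent, so the
chain rule and data processing yield
\begin{align*}
I(\bR{:}\bB KE)&=\sum_j I(R_j{:}\bB G_j)\ge\sum_j I(R_j{:}B_jG_j),\\
I(\bR{:}\bB|KE)&=\sum_j I(R_j{:}\bB|G_j)\ge\sum_j I(R_j{:}B_j|G_j).
\end{align*}
Let $\bar\omega_{RBG}$ be the uniform mixture of the states on $R_jB_jG_j$,
with the index $j$ stored in $G$. All $R_j$ have the same marginal, so
\begin{equation}
\cB\ge nI(R{:}BG)_{\bar\omega},\qquad
\cD\ge nI(R{:}B|G)_{\bar\omega}.
\label{eq:single}
\end{equation}

By convexity, $\bar\omega_{RB}$ is within $\epsilon$ of $\omega_{RB}$. By (F1),
some extension $\omega_{RBG}$ is within $\sqrt{2\epsilon}$ of
$\bar\omega_{RBG}$, and both states have the same marginal on $R$. With
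$\zeta=\zeta(\sqrt{2\epsilon},|R|)$, fact (F2) gives
\[
\cB/n\ge I(R{:}BG)_\omega-\zeta,\qquad
\cD/n\ge I(R{:}B|G)_\omega-2\zeta .
\]
The term $\zeta$ depends on neither $n$ nor $|G|$, and it vanishes as
$\epsilon\to0$.
\end{proof}

\subsection{An optimal protocol}

The idea is to run the convex-split protocol of Ref.~\cite{ADJ} as if both $B$
and $G$ were to be transmitted. The decoder of that protocol only selects a
register, so it acts separately on the two systems. The copies of $G$ can then
be left in the inaccessible purification of the resource.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Fix an extension $\omega_{RBG}$ and $\delta>0$. Put
$\Omega=\omega_{RBG}^{\otimes n}$ and
$J=\lceil2^{n(I(R:BG)+\delta)}\rceil$. Let $\ket{\Omega}_{\bR\bB\bG F}$ purify
$\Omega$, with $|F|\ge|M|^n$, and let $\ket{\theta}_{T\bB\bG}$ purify
$\Omega_{\bB\bG}$. The supplied resource is the mixed state
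\begin{equation}
\sigma=\bigotimes_{j=1}^J\Tr_{\bG_j}\proj{\theta}_{T_j\bB_j\bG_j},
\label{eq:resource}
\end{equation}
together with blank ancillas. Alice holds the $T_j$ and Bob holds the $\bB_j$.
We may take $E=\bG_1\cdots\bG_J$.

Compare the initial global state $\phi^{\otimes n}\otimes\theta^{\otimes J}$
with
\[
\ket{\Xi}=\frac1{\sqrt J}\sum_{j=1}^J\ket{j}_Z
\ket{\Omega}_{\bR\bB_j\bG_jF}\ket{0}_{T_j}
\bigotimes_{l\ne j}\ket{\theta}_{T_l\bB_l\bG_l},
\]
in which $Z$, $F$, and the $T_j$ belong to Alice. Outside her laboratory, the
marginals of these two states are the two states in (F3), with $W=BG$. By (F1),
she has an isometry that takes the initial state to within $\epsilon_n$ of
$\ket{\Xi}$, where $\epsilon_n\to0$. She implements it as a unitary and
measures $Z$. Bob then swaps $\bB_Z$ into his output register. Thus
$\cB=\log J$.

For the analysis, let $\bG_Z$ be the register of $E$ selected by the same
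outcome. Starting from $\ket{\Xi}$, the state of $\bR\bB_Z\bG_Z$ would be
exactly $\Omega$. The actual state is therefore within $\epsilon_n$ of
$\Omega$, and in particular the error is at most $\epsilon_n$.

The systems $\bR$ and $E$ start in a product state and are never touched, so
$I(\bR{:}E)=0$. Lemma~\ref{lem:identity} now gives
\begin{align}
\cD&=S(Z|\bR E)=S(Z|E)-I(\bR{:}ZE)\nonumber\\
&\le\log J-I(\bR{:}\bG_Z)\nonumber\\
&\le\log J-nI(R{:}G)_\omega+\zeta(\epsilon_n,|R|^n).
\label{eq:direct}
\end{align}
The second line is data processing, and the third is (F2). Since
$I(R{:}BG)-I(R{:}G)=I(R{:}B|G)$, we obtain
$\cD/n\le I(R{:}B|G)+\delta+o(1)$. As $\delta$ is arbitrary and the achievable
region is closed, the claim follows. Taking the infimum over $G$ gives
Eq.~\eqref{eq:main}.
\end{proof}

Alice's outcome carries $I(R{:}BG)$ bits per use. Of these, $I(R{:}G)$ bits
reflect mixedness that was already present in the circuit, and reading them
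destroys no coherence. Because $I(R{:}BG)\le2S(\rho)$, the minimum in
Eq.~\eqref{eq:main} never needs more branching than teleporting the compressed
source.

\subsection{Compressible sources and imperfect teleportation}

For the identity channel, Eq.~\eqref{eq:main} gives $c=2S(\rho)$, which is two
bits for each qubit of the compressed source. At the other extreme, $\Esq$
vanishes exactly on separable states \cite{BCY}. For a full-rank source, the
cost is therefore zero if and only if $\cN$ is entanglement breaking.

The theorem also fixes the price of accuracy. Suppose that $n$ maximally mixed
qubits are to be teleported with mean single-qubit entanglement fidelity
asymptotically at least $f\in[\frac12,1]$. Let $\iota_f$ be the two-qubit
isotropic state of fidelity $f$. Then the minimal consumption per qubit is
\begin{equation}
c(f)=2\Esq(\iota_f).
\end{equation}
For the lower bound, note that Eq.~\eqref{eq:single} holds for any protocol. A
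two-qubit state of fidelity at least $f$ can be converted to $\iota_f$ by
twirling and adding noise, which is LOCC. The continuity of $\Esq$ \cite{AF}
handles the limit. For the upper bound, simulate the depolarizing channel whose
Choi state is $\iota_f$.

By comparison, the textbook circuit with the noisy pair $\iota_f$ raises the
entropy from $1+S(\iota_f)$ to $3$, and so consumes $2-S(\iota_f)$. At
$f=\frac12$ this equals $1-\frac12\log3\approx0.21$, whereas $c(\frac12)=0$.

For a Pauli channel and a maximally mixed source, the optimal protocols can be
made accurate on all inputs. Alice and Bob use the coin to apply the same
uniformly random Pauli string before and after the protocol. This changes
neither $\cB$ nor the value of $\cD$ on that source, and it does not increase
the error. The implemented channel becomes a Pauli channel, so its normalized
diamond distance from the target equals the distance between their Choi states.

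\section{Comparison with Information-Theoretic Costs}
\label{sec:compare}

The smallest $b$ in Eq.~\eqref{eq:region} is $I(R{:}B)$, attained with trivial
$G$. This is the communication rate of the reverse Shannon theorem for a
memoryless source \cite{QRST}. The region thus joins that theorem to squashed
entanglement. Related classical tradeoffs occur between public and secret
correlation costs \cite{CHW}.

It is natural to expect that noise in the resource cannot help. To test this,
let $c_{\rm pure}(\cN,\rho)$ be the optimal rate when every supplied state is
pure for each value of the record. The public coin remains available. Let
$\Ecl$ be the variant of $\Esq$ in which $G$ must be classical \cite{Yang2009}.

\begin{proposition}[Cost with pure resources]
\label{prop:pure}
For every channel and source,
\begin{equation}
c_{\rm pure}(\cN,\rho)=\inf_{k\ge1}\frac2k\,\Ecl(\omega^{\otimes k}).
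\end{equation}
\end{proposition}

\begin{proof}
With pure resources $E$ is trivial, and Lemma~\ref{lem:cut} gives
$\cD\ge I(\bR{:}\bB|K)$ with $K$ classical. If the error is at most
$\epsilon<1/2$, then (F1) provides an extension of $\omega^{\otimes n}$ within
$\sqrt{2\epsilon}$ of the final state on $\bR\bB K$. Dephasing $K$ makes this
extension classical without increasing the distance. By (F2),
\[
\cD\ge2\Ecl(\omega^{\otimes n})-2\zeta(\sqrt{2\epsilon},|R|^n).
\]
Dividing by $n$ and letting $\epsilon\to0$ proves the lower bound.

Conversely, let $G$ be a classical extension of $\omega$. In the protocol of
Theorem~\ref{thm:main}, choose
\[
\ket{\theta}=\sum_{\mathbf g}\sqrt{p_{\mathbf g}}\,\ket{\mathbf g}_{\bG}
\ket{\mathbf g}_{T'}\ket{\theta^{\mathbf g}}_{T''\bB},
\]
with $T=T'T''$. Dephase all the $\bG_j$, which commutes with the protocol, and
regard their values as the public coin. Given the coin, the resource is pure.
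The state $\Omega$ is invariant under this dephasing, so $\bR\bB_Z\bG_Z$
remains within $\epsilon_n$ of it. Equation~\eqref{eq:direct} then holds with
the coin in place of $E$, and the rate $I(R{:}B|G)$ is achieved. Applying this
to $\cN^{\otimes k}$ and $\rho^{\otimes k}$ completes the proof.
\end{proof}

The two costs can be far apart. Consider the Werner--Holevo channel
$\cN_d(\rho)=(\openone\Tr\rho-\rho^{\mathsf T})/(d-1)$ with a maximally mixed
source, for which $\omega$ is the antisymmetric state $\alpha_d$. Christandl,
Schuch, and Winter \cite{CSW} proved that $\Esq(\alpha_d)\le\log(1+2/d)$ for
even $d$, and that $E_R(\alpha_d^{\otimes k})\ge\frac k2\log\frac43$ for all
$k$. We also have $2\Ecl\ge E_R$, because $I(R{:}B)\ge E_R$ and $E_R$ is
convex. For even $d$ it follows that
\begin{equation}
c\le2\log\Big(1+\frac2d\Big),\qquad
c_{\rm pure}\ge\frac12\log\frac43 .
\end{equation}
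Mixed resources therefore save a factor that grows at least linearly in $d$.

This channel needs $I(R{:}B)=\log\frac{2d}{d-1}>1$ bits of communication per
use. Simulating it from Bell pairs needs at least $\log\frac43$ ebits per use
\cite{CSW}. Its coherence cost vanishes as $d$ grows, so it is a different
quantity from both the communication cost and the entanglement cost.

A gap already appears for qubits. The conditional entanglement of mutual
information $E_I$ is additive \cite{YHW} and is at most $\Ecl$, so
$c_{\rm pure}\ge2E_I(\omega)$. Theorem~2 of the recent preprint by Qiu, Han,
and Gu \cite{QHG} states that $E_I>\Esq$ for every mixed entangled two-qubit
state. Their result then implies $c_{\rm pure}>c$ whenever $\omega$ is such a
state.

\section{Implications for quantum networks}
\label{sec:networks}

Consider a graph of nodes in which each supply step may serve any set of
pairwise adjacent nodes, and classical communication is unrestricted. Let $N$
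be the graph distance between Alice and Bob. Reference~\cite{AO} gave an upper
estimate of two bits per entanglement swap, and observed that swapping
sequentially lowers the peak. We can now give the exact optimum.

\begin{proposition}[Coherence cost of distance]
\label{prop:network}
Every protocol in the network satisfies
\begin{equation}
\cD\ge2N\Esq(\hat\omega_{RB}).
\label{eq:network}
\end{equation}
For exact teleportation of $n$ qubits, the minimal consumption is $2nN$. The
minimal peak overhead with $L$ layers is $2nN/L$.
\end{proposition}

\begin{proof}
For $j=0,\dots,N-1$, let $V_j$ be the set of nodes at distance $j$ from Alice.
Let $X$ be the set of nearer nodes and $Y$ the set of farther ones. No edge
joins $X$ to $Y$, so Lemma~\ref{lem:cut} gives
$\cD_{V_j}\ge2\Esq(\hat\omega)$. The sets $V_j$ are disjoint, and summing over
$j$ proves Eq.~\eqref{eq:network}.

The proofs of Proposition~\ref{prop:2n} and Lemma~\ref{lem:haar} do not depend
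on the number of nodes. Hence $\cD\ge2nN$ on every input, and $\cP\ge2nN/L$ as
in Theorem~\ref{thm:peak}.

For the construction, teleport hop by hop along a shortest path, and divide the
resulting list of $2nN$ halves into $L$ blocks as before. The outcomes are
$2nN$ uniform bits independent of the input, so $\cD=2nN$. The block argument
gives $\cP\le2nN/L$.
\end{proof}

The same proof shows that each node of a repeater chain, apart from the
receiver, must consume two bits of coherence per transmitted qubit. Multipath
routing, interaction, and noisy resources cannot lower the total. They cannot
lower the product of peak overhead and measurement depth below $2nN$ either.

\section{Conclusion}
\label{sec:conclusion}

We have separated the coherence cost of a communication task from that of a
particular circuit. For teleportation, the peak overhead found in
Ref.~\cite{AO} is the single-layer case of the exact law $2n/L$, and the
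invariant behind this law is the coherence consumed by measurement. For an
arbitrary channel and memoryless source, the optimal consumption rate is twice
the squashed entanglement. By Lemma~\ref{lem:identity}, this is also the least
entropy production of any simulation in our model, and it does not depend on
the choice of computational basis.

The results have several limits. The model keeps all measurement outcomes in a
permanent record. Theorem~\ref{thm:main} is asymptotic and evaluates the cost
on a given source, and its formula involves an extension of unbounded
dimension. Its protocol uses an exponentially large resource state, so it
minimizes the coherence destroyed and not the coherence present. For noisy
channels, Lemma~\ref{lem:cut} gives $\Cmax\ge2\Esq(\hat\omega)/L$, but we have
not determined the optimal peak. That problem, the cost on worst-case inputs,
and the cost with resource states of moderate size remain open.

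\appendix

\section{Haar average of the stage coherence}
\label{app:haar}

We prove Lemma~\ref{lem:haar}. Put $d=2^n$ and
$\bar C=\mathbb E_\psi\Cr(\psi)$. For a unit vector $v$, the distribution of
$t=|\langle v|\psi\rangle|^2$ does not depend on $v$. It satisfies
$\mathbb E\,t=1/d$ and $\bar C=-d\,\mathbb E[t\log t]$.

Let $x$ be the outcome of measuring the whole stage-$i$ state in the
computational basis. This defines a generalized measurement on the input.
Refine it to one with outcome $y$ and rank-one elements $w_y\proj{v_y}$, where
$\sum_yw_y=d$. The outcome $y$ has mean probability $w_y/d$. As in
Ref.~\cite{JRW}, the classical mutual information with a Haar-random input
obeys
\[
I(x{:}\psi)\le I(y{:}\psi)=\sum_yw_y\,\mathbb E[t\log(dt)]=n-\bar C .
\]
The Haar average of $\psi$ is $\pi$, so
\[
I(x{:}\psi)=S(\Delta\rho_i^\pi)-\mathbb E_\psi S(\Delta\rho_i^\psi).
\]
Proposition~\ref{prop:2n} gives $S(\rho_i^\psi)=s_i$ and
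$S(\rho_i^\pi)=n+s_i$. Combining these relations,
\begin{align*}
\mathbb E_\psi\Cr(\rho_i^\psi)
&\ge S(\Delta\rho_i^\pi)-n+\bar C-s_i\\
&=\Cr(\rho_i^\pi)+\bar C\ \ge\ \bar C ,
\end{align*}
which is the claim.

\end{document}
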